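\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,thm-restate,titlesec,tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,hypertexnames=false]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mZ}{\mathfrak{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
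\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Skolem-Mahler-Lech in modules of positive characteristic:\\ a simpler proof via $p$-derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a module over a commutative ring, annihilated by an integer $\ell>0$.
Dong and Shafrir (2026) proved that the zeros of a linear-exponential map $\Z^n\to M$, and likewise those of a linear recurrence sequence $\N^n\to M$, form an intersection of effectively $p$-normal sets, one for each prime $p\mid\ell$.
We derive both results from the Derksen-Masser theorem for fields by a single short argument.
The main point is that the $p$-derivation of $\Z[X_1,\ldots,X_d]$ preserves linear recurrence sequences, while it lowers positive $p$-adic valuations by one.
Together with Gaussian elimination and a change of variables, this replaces the primary decomposition, the Hensel-type lifting and the separation of roots in the earlier proof.
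The argument also shows that, when $\ell$ is a power of $p$, the zero set is exactly that of one computable linear recurrence sequence of polynomials over $\F_p$.
\end{abstract}

\section{Introduction}

\subsection{Linear-exponential equations in fields}
Many Diophantine questions, among them $S$-unit equations and the Skolem Problem, ask when a sum of exponentials vanishes.
Let $R$ be a commutative ring with unit group $R^\times$, and let $M$ be an $R$-module.
A map $f\colon\Z^n\to M$ is \emph{linear-exponential} if
\begin{equation}\label{eq:LE}
f(\ba)=\br_1^{\ba}m_1+\cdots+\br_k^{\ba}m_k,
\qquad\text{where }\br_i^{\ba}\coloneqq r_{i1}^{a_1}\cdots r_{in}^{a_n},
\end{equation}
for some $r_{ij}\in R^\times$ and $m_i\in M$.
We write $\mZ(f)$ for the set on which a map $f$ vanishes.

In a field of characteristic $p$, the Frobenius map produces zero sets such as $\{1,p,p^2,\ldots\}$, which belongs to $(X+1)^a-X^a-1$ over $\F_p(X)$~\cite{Der}.
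The general answer is given by \emph{$p$-normal} sets, which are built from subgroups and powers of $p$ (Definition~\ref{def:pnormal}).

\begin{theorem}[Derksen-Masser~\cite{DM1,DM2}]\label{thm:DM}
If $F$ is a field of characteristic $p>0$, then every linear-exponential map $\Z^n\to F$ over $F$ has an effectively $p$-normal zero set.
\end{theorem}

This is~\cite[Theorem~2]{DM1}, expressed in terms of exponents by means of~\cite[Proposition~2.1]{DM2}.
We use it as a blackbox, in the same form as~\cite[Theorem~1.1]{DS3} does, and only for explicitly given finite extensions of $\F_p(X_1,\ldots,X_d)$.

\subsection{Linear-exponential equations in modules}
Dong and Shafrir extended Theorem~\ref{thm:DM} as follows.

\begin{theorem}[{Dong-Shafrir~\cite{DS1},~\cite[Theorem~1.3]{DS3}}]\label{thm:main}
Suppose that an integer $\ell>0$ annihilates the $R$-module $M$.
For every linear-exponential map $f\colon\Z^n\to M$ there are effectively $p$-normal sets $S_p\subseteq\Z^n$, one for each prime $p\mid\ell$, with $\mZ(f)=\bigcap_{p\mid\ell}S_p$.
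\end{theorem}

For prime $\ell$, a reduction to fields goes back to Derksen~\cite[Section~9]{Der}.
The hard case is $\ell=p^e$ with $e\geq2$.
The first proof~\cite{DS1} rebuilds the Derksen-Masser argument for modules.
The second~\cite{DS3}, which is the simplest earlier proof known to us, reduces to Theorem~\ref{thm:DM}.
It passes to local rings by effective primary decomposition, and then inducts on the nilpotency index of the maximal ideal $\mathfrak m$.
Each round splits $\Z^n$ into residue classes, solves a Frobenius-semilinear system over the residue field, and uses a Hensel-type lifting to rewrite $f$ with coefficients in $\mathfrak mM$.
The pieces are reassembled by intersecting $p$-normal sets.

We give a proof that needs none of these steps, apart from one passage to residue classes at the very end, over a field.
The saving comes from working in a larger class of maps.
If all values of a linear-exponential map are divisible by $p$, the map need not be $p$ times a linear-exponential map~\cite[Remark~3.6]{DS3}.
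Linear recurrence sequences of integer polynomials do not have this defect: after division by $p$, the same recurrence still holds.

\subsection{Multi-dimensional recurrences and a common reduction}
An \emph{$n$-dimensional linear recurrence sequence} (LRS) is a map $\N^n\to M$ that obeys a linear recurrence with constant coefficients along each coordinate direction (Definition~\ref{def:LRS}).
For $n=1$, analogues of the Skolem-Mahler-Lech theorem in positive characteristic were proved for fields in~\cite{Der} and for rings in~\cite{DS2}.
The second main result of~\cite{DS3} treats all $n$.

\begin{restatable}[{Dong-Shafrir~\cite[Theorem~1.6]{DS3}}]{theorem}{thmLRS}\label{thm:LRS}
Suppose that an integer $\ell>0$ annihilates the $R$-module $M$.
For every LRS $\gamma\colon\N^n\to M$ there are sets $S_p$, effectively $p$-normal in $\N^n$, one for each prime $p\mid\ell$, with $\mZ(\gamma)=\bigcap_{p\mid\ell}S_p$.
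\end{restatable}

Its deduction from Theorem~\ref{thm:main} in~\cite{DS3} takes further work: the ring is extended and decomposed again, and the characteristic roots are separated modulo the maximal ideal.
Here both theorems follow from one statement.
We allow the index set $\Lambda$ to be $\N$ or $\Z$, so that linear-exponential maps count as LRS.

\begin{restatable}[Reduction to prime characteristic]{theorem}{thmred}\label{thm:red}
Suppose that an integer $\ell>0$ annihilates the $R$-module $M$, and let $\gamma\colon\Lambda^n\to M$ be an LRS.
For each prime $p\mid\ell$ one can compute an LRS $\gamma_p\colon\Lambda^n\to\F_p[X_1,\ldots,X_d,Y]$, for some $d\in\N$, such that $\mZ(\gamma)=\bigcap_{p\mid\ell}\mZ(\gamma_p)$.
\end{restatable}

The key step is Proposition~\ref{prop:delta}.
It uses the \emph{$p$-derivation} $\delta$ to turn one congruence modulo $p^e$ into $e$ congruences modulo $p$.

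The tools are classical, and our contribution is their use for this problem.
The operator $\delta$ is due to Joyal~\cite{Joy} and Buium~\cite{Bui}, and its effect on valuations is well known.
A related idea over finite rings is to study the $p$-adic digits of a recurrence as recurrences over the residue field, as done by Kuz'min and Nechaev~\cite{KN}.
Our induction on the number of variables combines the usual argument by generic freeness with Nagata's substitution from Noether normalization (see~\cite[Chapters~13--14]{Eis}).
The final step over fields is standard (compare~\cite{Der,DM2}), and zero bases are handled as in~\cite[Section~4.3]{DS3}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and the closure properties of LRS.
Theorems~\ref{thm:red} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:LRS} in Section~\ref{sec:multi}.
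Figure~\ref{fig:roadmap} shows the whole argument.
The two examples are not needed for the proofs.

\begin{figure}[h!]
\centering\small
\begin{tikzcd}[row sep=small]
\text{Proposition~\ref{prop:delta} ($p$-derivation)} \arrow[dr] & & \text{Theorem~\ref{thm:DM} (blackbox)} \arrow[d] \\
\text{Lemma~\ref{lem:closure} (closure)} \arrow[u] \arrow[r] & \text{Theorem~\ref{thm:red}} \arrow[r] & \text{Theorems~\ref{thm:main} and~\ref{thm:LRS}} \\
\text{Lemma~\ref{lem:gauss} (elimination)} \arrow[ur] & & \text{Lemma~\ref{lem:field} (LRS in fields)} \arrow[u]
\end{tikzcd}
\caption{How the statements depend on one another.}
\label{fig:roadmap}
\end{figure}

\section{Preliminaries}\label{sec:prelim}
Rings are commutative with $1$, the set $\N$ contains $0$, and $p$ always denotes a prime.

\subsection{Modules and presentations}\label{subsec:modules}
Effectivity is understood under the assumptions of~\cite[Section~2.1]{DS3}.
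Given $x_1,\ldots,x_d\in R$ and $m_1,\ldots,m_k\in M$, one can compute generators for the integer polynomial relations among the $x_i$, and for the linear relations among the $m_j$ over $\Z[x_1,\ldots,x_d]$.
Units are given along with their inverses.

We use these assumptions in one way only.
Let $P=\Z[X_1,\ldots,X_d]$ act on $M$ through $X_i\mapsto x_i$.
Then the $P$-submodule generated by the $m_j$ has a computable \emph{presentation}: it is $P^k/N$, with a known finite list of generators for $N$.

\subsection{p-normal sets in $\Z^n$}
We follow~\cite{DM2,DS3}.

\begin{definition}\label{def:pnormal}
A subset of $\Z^n$ is \emph{$p$-normal} if it is a finite union of sets
\[
\left\{\ba_0+p^{uk_1}\ba_1+\cdots+p^{uk_r}\ba_r+\bh \;\middle|\; k_1,\ldots,k_r\in\N,\ \bh\in H\right\}\subseteq\Z^n,
\]
with integers $u\geq1$ and $r\geq0$, vectors $\ba_i\in\Q^n$, and a subgroup $H\leq\Z^n$.
It is \emph{effectively} $p$-normal if these data can be computed.
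\hfill$\blacksquare$
\end{definition}

Finite unions and the maps $S\mapsto qS+\bb$, for $q\in\N_{>0}$ and $\bb\in\Z^n$, plainly preserve effective $p$-normality.
We need no other property of these sets.

\subsection{Linear recurrence sequences}
Fix $\Lambda\in\{\N,\Z\}$.
The commuting shifts $\sigma_1,\ldots,\sigma_n$ act on maps $\gamma\colon\Lambda^n\to M$ by $(\sigma_i\gamma)(\ba)=\gamma(a_1,\ldots,a_i+1,\ldots,a_n)$.

\begin{definition}\label{def:LRS}
A polynomial $g\in R[T]$ is \emph{admissible} if it is monic of positive degree and, in case $\Lambda=\Z$, satisfies $g(0)\in R^\times$.
A map $\gamma\colon\Lambda^n\to M$ is an \emph{LRS over $R$} if $g(\sigma_1)\gamma=\cdots=g(\sigma_n)\gamma=0$ for some admissible $g$, called a \emph{recurrence polynomial} of $\gamma$.
When $\gamma$ takes values in a ring and $R$ is not specified, $R$ is that ring.
\hfill$\blacksquare$
\end{definition}

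Allowing a different polynomial in each direction, as in~\cite{DS3}, gives the same class, since one can take their product.

\begin{observation}\label{obs:initial}
Let $g$ be admissible of degree $t$.
Every choice of initial values $\{0,\ldots,t-1\}^n\to M$ extends uniquely to an LRS with recurrence polynomial $g$.
\end{observation}
\begin{proof}
The algebra $R[T_1,\ldots,T_n]/\gen{g(T_1),\ldots,g(T_n)}$ is free over $R$ on the monomials with all exponents below $t$.
If $\Lambda=\Z$, each $T_i$ is a unit in it.
Let $\lambda$ be the linear map sending these monomials to the chosen values, and take $\gamma(\ba)=\lambda(T_1^{a_1}\cdots T_n^{a_n})$.
For uniqueness, run the recurrence in one coordinate at a time.
\end{proof}

To \emph{compute} an LRS means to find a recurrence polynomial and the initial values.
Every sequence constructed below can be evaluated term by term, so only the polynomial needs attention.
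Composing with an $R$-linear map preserves $g$.
Composing an $R$-valued LRS with a ring homomorphism $\psi$ gives an LRS with polynomial $\psi(g)$.
We also need two classical closure properties (compare~\cite{EPSW}).

\begin{lemma}[folklore]\label{lem:closure}
The following hold effectively.
\begin{enumerate}[nosep,label=(\roman*)]
\item Sums and termwise products of LRS $\Lambda^n\to R$ are LRS.
\item Let $R=R'[X]$, and suppose $hM=0$ for a monic $h\in R'[X]$ of positive degree. Then every LRS $\gamma\colon\Lambda^n\to M$ over $R$ is an LRS over $R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an element $z$ of an algebra that is free of finite rank, let $\chi_z$ be the characteristic polynomial of multiplication by $z$.
Then $\chi_z(z)=0$ by Cayley-Hamilton, and $\chi_z(0)$ is a unit if $z$ is.
In both uses below $z$ is a unit when $\Lambda=\Z$, so $\chi_z$ is admissible.

(i) Let $\alpha,\beta$ have recurrence polynomials $g_1,g_2$.
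Then $g_1g_2$ serves for $\alpha+\beta$.
For the product, take $z=T_1T_2$ in the $R$-algebra $R[T_1,T_2]/\gen{g_1(T_1),g_2(T_2)}$.
Let $T_1$ and $T_2$ act on the function $(\ba,\bb)\mapsto\alpha(\ba)\beta(\bb)$ by shifting $a_i$ and $b_i$ respectively.
This function is killed by $g_1(T_1)$ and $g_2(T_2)$, hence by $\chi_z(T_1T_2)$.
Setting $\bb=\ba$ gives $\chi_z(\sigma_i)(\alpha\beta)=0$.

(ii) Let $\gamma$ have recurrence polynomial $g$, and take $z=T$ in the free $R'$-algebra $R'[X,T]/\gen{h,g}$.
Then $\chi_z\in R'[T]$ lies in $\gen{h,g}$, so $\chi_z(\sigma_i)\gamma=0$.
\end{proof}

\section{A proof via $p$-derivations}\label{sec:proof}
We first prove the reduction theorem, and then deduce Theorem~\ref{thm:main}.
\thmred*

Throughout this section $P=\Z[X_1,\ldots,X_d]$.
The essential case is the module $P/p^eP$.
Let $\varphi$ be the ring endomorphism of $P$ with $\varphi(X_i)=X_i^p$.
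Since $\varphi(x)\equiv x^p\pmod p$, we can define the \emph{$p$-derivation}
\[
\delta\colon P\to P,\qquad \delta(x)\coloneqq\frac{\varphi(x)-x^p}{p}.
\]
We write $\delta^j$ for its $j$-th iterate.

\begin{proposition}[from $p^e$ to $p$]\label{prop:delta}
\leavevmode
\begin{enumerate}[nosep,label=(\roman*)]
\item For $x\in P$ and $e\in\N$, we have $p^e\mid x$ if and only if $p\mid\delta^j(x)$ for all $0\leq j<e$.
\item If $\alpha\colon\Lambda^n\to P$ is an LRS, then so is $\delta\circ\alpha$, effectively.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose $p^v$ is the exact power of $p$ dividing $x\neq0$, with $v\geq1$.
It is also the exact power dividing $\varphi(x)$, which has the same coefficients, whereas $p^{v+1}\mid x^p$.
So $p^{v-1}$ is the exact power dividing $\delta(x)$.
Also $\delta(0)=0$.
Hence for $e\geq1$, we have $p^e\mid x$ if and only if $p\mid x$ and $p^{e-1}\mid\delta(x)$.
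Induct on $e$.

(ii) By Lemma~\ref{lem:closure}(i), the sequence $p\cdot(\delta\circ\alpha)=\varphi\circ\alpha-\alpha^p$ is an LRS.
Since $P$ has no $p$-torsion, $\delta\circ\alpha$ satisfies the same recurrences.
\end{proof}

Thus $\{\ba : p^e\mid\alpha(\ba)\}$ is the common zero set of the $e$ sequences $(\delta^j\circ\alpha)\bmod p$, all of which are LRS over $\F_p[X_1,\ldots,X_d]$.

\begin{example}\label{ex:four}
We solve $4\mid\alpha(a)$ for $a\in\N$, where $\alpha(a)=(X+1)^a-X^a-(2X+1)$ is the running example of~\cite[Section~3]{DS3}.
The condition $2\mid\alpha(a)$ says that $a$ is a power of $2$.
Expanding the definition of $\delta$ gives
\[
\delta(\alpha(a))\equiv aX(X+1)^{2a-2}+X^{2a}+(X^2+X)^a+(X+1)^a+X^a+X^2+1\pmod 2.
\]
This equals $X^2$ at $a=1$, and $X^a+X^2$ at $a=2,4,8,\ldots$\,.
So the only solution is $a=2$.
The factor $a$ in the first term shows why we work with LRS rather than linear-exponential maps.
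\hfill$\blacksquare$
\end{example}

For a general module $M=P^k/N$, Gaussian elimination expresses vanishing through divisibility conditions of the kind just treated, together with vanishing in a quotient $M/sM$.

\begin{lemma}\label{lem:gauss}
Given generators of a submodule $N\subseteq P^k$ that contains $p^eP^k$, one can compute linear forms $u_1,\ldots,u_k\colon P^k\to P$, exponents $e_1,\ldots,e_k\in\N$, and $s\in P\setminus pP$, such that for all $x\in P^k$,
\[
x\in N\quad\iff\quad p^{e_i}\mid u_i(x)\text{ for all }i,\quad\text{and}\quad x\in N+sP^k.
\]
\end{lemma}
\begin{proof}
Let $\mO$ be the ring of fractions of $P$ with denominators outside the prime ideal $pP$.
Each non-zero element of $\mO$ is a unit times a power of $p$, and $p^j\mO\cap P=p^jP$.
Let $A$ be the $k\times k'$ matrix whose columns generate $N$.
It has rank $k$, because $p^eP^k\subseteq N$.
Row and column operations, always pivoting on a non-zero entry with the least power of $p$, give invertible matrices $U,V$ over $\mO$ with
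\[
UAV=D\coloneqq\big(\operatorname{diag}(p^{e_1},\ldots,p^{e_k})\;\big|\;0\big).
\]
After multiplying $U$ and dividing $V$ by a unit of $\mO$, we may assume that $U$ has entries in $P$.
Let $u_1,\ldots,u_k$ be its rows, and choose $s\in P\setminus pP$ such that $sV$ has entries in $P$.

Put $N'\coloneqq\{x\in P^k : p^{e_i}\mid u_i(x)\text{ for all }i\}$.
From $UA=DV^{-1}$ we get $N\subseteq N'$, which proves the forward implication.
Moreover $sN'\subseteq N$: if $x\in N'$, then $Ux=Dw$ with $w\in P^{k'}$, and so $sx=A(sV)w\in N$.
Now let $x\in N'$ be of the form $y+sz$ with $y\in N$ and $z\in P^k$.
Then $sz\in N'$, and $p\nmid s$ gives $z\in N'$.
Therefore $sz\in N$ and $x\in N$.
\end{proof}

The relation $s=0$ in $M/sM$ will let us dispose of one variable.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
\textbf{Step 1: passing to $P$.}
Let $g$ be a recurrence polynomial of $\gamma$.
If $\Lambda=\Z$, multiply it by $T+g(0)^{-1}$, so that $g(0)=1$.
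Introduce a variable $X_i$ for each coefficient of $g$, except for the leading $1$ and, if $\Lambda=\Z$, the constant $1$.
Let $X_i$ act on $M$ as that coefficient.
Then $\gamma$ is an LRS over $P$.
We replace $M$ by the $P$-submodule generated by the initial values, for which Section~\ref{subsec:modules} provides a presentation.

By the Chinese Remainder Theorem, $M$ is the product of the modules $M/p^eM$, where $\ell=\prod p^e$ is the prime factorization.
We treat each factor separately.
So assume $M=P^k/N$ with $p^eP^k\subseteq N$ and $e\geq1$.

\smallskip
\textbf{Step 2: induction on the number of variables.}
We show by induction on $d$ that $\mZ(\gamma)$ is the common zero set of finitely many computable LRS $\eta_1,\ldots,\eta_r\colon\Lambda^n\to P/pP$.

Lift the initial values of $\gamma$ to $P^k$.
By Observation~\ref{obs:initial} they extend to an LRS $\tilde\gamma\colon\Lambda^n\to P^k$ whose image in $M$ is $\gamma$.
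Lemma~\ref{lem:gauss} gives
\[
\gamma(\ba)=0\quad\iff\quad p^{e_i}\mid u_i(\tilde\gamma(\ba))\text{ for all }i,\quad\text{and}\quad\gamma(\ba)\in sM.
\]
By Proposition~\ref{prop:delta}, the divisibility conditions hold exactly at the common zeros of the LRS
\[
(\delta^j\circ u_i\circ\tilde\gamma)\bmod p,\qquad 1\leq i\leq k,\quad 0\leq j<e_i.
\]
It remains to treat the image of $\gamma$ in $M/sM$.
Let $\bar s\neq0$ be the reduction of $s$ modulo $p$.
If $\bar s$ is constant, as it must be when $d=0$, then $s$ is invertible modulo $p^e$.
In that case $M/sM=0$ and we are done.

Otherwise, choose an integer $c$ larger than the total degree of $\bar s$, and put
\[
X_i'\coloneqq X_i-X_d^{c^i}\quad(1\leq i<d),\qquad P'\coloneqq\Z[X_1',\ldots,X_{d-1}'].
\]
Then $P'$ is a polynomial ring in $d-1$ variables and $P=P'[X_d]$.
Over $P'$, a monomial $X_1^{\nu_1}\cdots X_d^{\nu_d}$ is monic in $X_d$ of degree $\nu_d+\nu_1c+\cdots+\nu_{d-1}c^{d-1}$.
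These degrees are distinct for the monomials of $\bar s$.
So, up to a factor in $\F_p^\times$, the polynomial $\bar s$ is the reduction of a monic $h\in P'[X_d]$ of positive degree.

Since $h\in\gen{s,p}$, the monic polynomial $h^e\in\gen{s,p^e}$ annihilates $M/sM$.
By Lemma~\ref{lem:closure}(ii), the image of $\gamma$ in $M/sM$ is an LRS over $P'$.
We also have a presentation of $M/sM$ over $P'$.
It is the quotient of the free $P'$-module $(P/h^eP)^k$ by the elements $X_d^jw$, where $0\leq j<e\deg h$ and $w$ runs through the generators of $N+sP^k$.
The induction hypothesis now supplies the remaining sequences, with values in $P'/pP'\subseteq P/pP$.

\smallskip
\textbf{Step 3: a single sequence.}
With a new variable $Y$, put $\gamma_p\coloneqq\sum_{i=1}^r Y^i\eta_i$.
This is an LRS over $\F_p[X_1,\ldots,X_d,Y]$, and it vanishes exactly where all the $\eta_i$ do.
\end{proof}

Over a field of characteristic $p$, an LRS is a sum of exponentials on each residue class modulo a suitable power of $p$.
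We use the convention $0^0=1$.

\begin{lemma}[folklore]\label{lem:field}
Let $F$ be a field of characteristic $p$, and let $\gamma\colon\Lambda^n\to F$ be an LRS whose recurrence polynomial $g$ splits over $F$.
Let $q\geq\deg g$ be a power of $p$, and let $\bb\in\{0,\ldots,q-1\}^n$.
Given the roots of $g$, one can compute an expression
\begin{equation}\label{eq:class}
\gamma(q\ba+\bb)=\sum_i\br_i^{\ba}m_i\qquad(\ba\in\Lambda^n),
\end{equation}
where $m_i\in F$ and the entries of the $\br_i$ are $q$-th powers of roots of $g$.
\end{lemma}
\begin{proof}
Let $\rho_1,\ldots,\rho_t$ be the distinct roots of $g$.
Their $q$-th powers are again distinct.
Put $G(T)\coloneqq\prod_j(T-\rho_j^q)$.
As $g$ divides $\prod_j(T-\rho_j)^q=G(T^q)$, each $G(\sigma_i)$ kills the sequence $\beta(\ba)\coloneqq\gamma(q\ba+\bb)$.
The Lagrange polynomials $L_1,\ldots,L_t$ for the nodes $\rho_j^q$ satisfy $\sum_jL_j=1$ and $G\mid(T-\rho_j^q)L_j$.
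Hence $\beta$ is the sum of the sequences
\[
\beta_{\bj}\coloneqq L_{j_1}(\sigma_1)\cdots L_{j_n}(\sigma_n)\beta,\qquad\bj\in\{1,\ldots,t\}^n,
\]
and $\sigma_i\beta_{\bj}=\rho_{j_i}^q\beta_{\bj}$ for all $i$.
Thus $\beta_{\bj}(\ba)=\rho_{j_1}^{qa_1}\cdots\rho_{j_n}^{qa_n}\beta_{\bj}(\boldsymbol 0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $f$ in~\eqref{eq:LE} is an LRS on $\Z^n$, with recurrence polynomial $\prod_{i,j}(T-r_{ij})$.
Theorem~\ref{thm:red} gives $\mZ(f)=\bigcap_{p\mid\ell}S_p$ with $S_p\coloneqq\mZ(\gamma_p)$.
Fix $p$, and compute a splitting field $F$ over $\F_p(X_1,\ldots,X_d,Y)$ of the recurrence polynomial of $\gamma_p$.
This is possible because polynomials over explicitly given finitely generated fields can be factored~\cite[Chapter~19]{FJ}.
Since $\Lambda=\Z$, no root is zero.
By Lemma~\ref{lem:field}, each $f_{\bb}(\ba)\coloneqq\gamma_p(q\ba+\bb)$ is therefore a linear-exponential map over $F$.
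Hence
\[
S_p=\bigcup_{\bb\in\{0,\ldots,q-1\}^n}\big(q\cdot\mZ(f_{\bb})+\bb\big)
\]
is effectively $p$-normal by Theorem~\ref{thm:DM}.
\end{proof}

The last formula also recovers the description in~\cite{DS3} of $\mZ(f)$ as a positive Boolean combination of affine images of zero sets over fields.
Here each prime contributes a single disjoint union.

\section{The multi-dimensional Skolem-Mahler-Lech theorem}\label{sec:multi}

\subsection{p-normal sets in $\N^n$}
The only new feature for $\Lambda=\N$ is that a recurrence polynomial may have the root $0$.
The following notion, from~\cite[Definition~4.3]{DS3} after~\cite{DM2}, accommodates this.

\begin{definition}\label{def:pnormalN}
Thresholds $t_1,\ldots,t_n\in\N$ divide $\N^n$ into \emph{cells} $C_1\times\cdots\times C_n$, where each $C_i$ is either a singleton $\{a\}$ with $a<t_i$ or the tail $\{a\in\N\mid a\geq t_i\}$.
A set $S\subseteq\N^n$ is \emph{$p$-normal in $\N^n$} if, for some thresholds, every cell $C$ admits a $p$-normal set $S_C\subseteq\Z^n$ with $S\cap C=S_C\cap C$.
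It is \emph{effectively} so if the thresholds and the sets $S_C$ can be computed.
\hfill$\blacksquare$
\end{definition}

\subsection{Proof of the multi-dimensional theorem}
We can now finish the proof of:
\thmLRS*

\begin{proof}
Apply Theorem~\ref{thm:red} with $\Lambda=\N$, and put $S_p\coloneqq\mZ(\gamma_p)$.
Over a splitting field, Lemma~\ref{lem:field} gives a power $q$ of $p$ and the expressions~\eqref{eq:class} for $\gamma_p$.
Take all thresholds equal to $q$, and fix a cell $C$ and a vector $\bb\in\{0,\ldots,q-1\}^n$.

Let $\ba\in\Z^n$ satisfy $q\ba+\bb\in C$.
Then $a_i=0$ if $C_i$ is a singleton, and $a_i\geq1$ if $C_i$ is the tail.
So a factor $0^{a_i}$ in~\eqref{eq:class} can be replaced by $1^{a_i}$ in the first case, and its term can be deleted in the second.
What remains is a linear-exponential map $f_{C,\bb}$ with non-zero bases, equal to $\gamma_p(q\ba+\bb)$ for all such $\ba$.
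Therefore
\[
S_p\cap C=C\cap\bigcup_{\bb\in\{0,\ldots,q-1\}^n}\big(q\cdot\mZ(f_{C,\bb})+\bb\big),
\]
and the union is effectively $p$-normal by Theorem~\ref{thm:DM}.
\end{proof}

\end{document}
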